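\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\agm}{\mathop{\rm agm}}

\begin{document}

\title{Fractal dimension of chaotic scattering in phantom cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flat FRW universe with radiation and a conformally coupled phantom field. Numerical work has indicated that its trajectories scatter chaotically for $m^2<0$ and regularly for $m^2>0$. We prove both statements and make the first one quantitative. For $m^2<0$ the common boundary of the exit basins of a box of size $L$ has Hausdorff dimension at least $2-(\gamma+o(1))/(2\ln L)$, where $e^\gamma$ is the arithmetic-geometric mean of $1$ and $\sqrt2$. The result covers the Yang-Mills potential $x^2y^2$, for which the bound holds on the set where all four basins meet. The return map has hyperbolic sets with arbitrarily large entropy and with dimension arbitrarily close to two. The maximal sizes of large successive cycles of the universe can be prescribed within the sharp ratio limits $3\pm2\sqrt2$, and universes with indefinitely growing cycles form a set of full dimension. For $m^2>0$ the basin boundaries are smooth, and $w_{\rm eff}\to-1$ throughout the basins.
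\end{abstract}

\maketitle

\section{Introduction}

Type Ia supernovae show that the expansion of the Universe is speeding up \cite{SN}. One candidate for the cause is a phantom field, a scalar field with negative kinetic energy \cite{Caldwell}. When this field is conformally coupled to gravity, the flat Friedmann-Robertson-Walker (FRW) model becomes a particle moving in a plane under a quartic potential, and the amount of radiation fixes its energy.

Szyd{\l}owski, Hrycyna and Krawiec \cite{SHK} treated this motion as scattering. For $m^2<0$ they coloured initial conditions according to the way a trajectory leaves a box. In their simplest model they measured the boundary dimensions $1.676$, $1.888$, $1.953$ and $1.971$ for boxes of size $2$, $3$, $4$ and $5$. For $m^2>0$ they saw regular basins and an approach to $w_{\rm eff}=-1$. These findings were numerical. The de Sitter attractor was later analysed on an invariant two-dimensional submanifold \cite{HS}. Differential Galois theory has excluded additional meromorphic integrals for most conformally coupled models \cite{MPSS,CSS}, but this gives no information on the size of a chaotic set.

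The simplest model with $m^2<0$ is Yang-Mills mechanics, with the potential $x^2y^2$. Its stochasticity was found by numerical and asymptotic methods, including the adiabatic description of motion along the axes \cite{MST,CS,NS,Medvedev}. Ziglin proved its non-integrability \cite{Ziglin}. Dahlqvist and Russberg located a stable periodic orbit numerically \cite{DR}, so hyperbolicity cannot be expected everywhere. In other Hamiltonian systems, basin boundaries were observed to fill the phase space as the exits shrink \cite{AS}. We know of no earlier proof that the basin boundary of the $x^2y^2$ model has dimension greater than one.

Several ideas used below come from earlier work. The change of an oscillator's action when its frequency passes through zero, with extreme factors $3\pm2\sqrt2$, is known from preheating and moduli trapping \cite{KLS}. An unbounded twist produces symbolic dynamics in the Sitnikov problem \cite{Moser}, and it does so near saddle-centre loops in combination with a linear scattering map \cite{saddle}. Duarte built hyperbolic sets of large dimension for the standard map by removing critical strips \cite{Duarte}. Gorodetski and Kaloshin obtained oscillatory motions of full dimension in three-body problems by varying a parameter \cite{GK}. The $x^2y^2$ model has no parameter to vary.

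Our aim is to prove that the boundary dimension tends to two, with an explicit rate, and to establish the contrast between the two signs of $m^2$. We derive the return map near an axis together with its derivative, use it to build Cantor sets of initial conditions, and join the two axes by means of exact inequalities. No numerical integration is involved.

\section{Hamiltonian dynamics of the flat phantom model}

Let $a$ be the scale factor and $\phi$ the phantom field multiplied by $a$. In conformal time the motion is Hamiltonian with energy \cite{SHK}
\begin{equation}
\mathcal E=\frac12(a'^2+\phi'^2)-\frac12m^2a^2\phi^2-\frac\lambda4\phi^4-\frac\Lambda6a^4 .
\end{equation}
As in \cite{SHK}, solutions are continued through $a=0$. Below, $t$ is a constant multiple of conformal time, and a dot means $d/dt$.

\subsection{$m^2<0$}

Assume $\mathcal E>0$ and $\Lambda\lambda=0$. A rescaling gives
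\begin{equation}
\ddot x=-xy^2,\qquad \ddot y=-x^2y-\kappa y^3,\qquad
\dot x^2+\dot y^2+x^2y^2+\tfrac\kappa2y^4=1 .
\label{sys}
\end{equation}
If $\Lambda=0$, then $(x,y)\propto(a,\phi)$ and $\kappa=\lambda/m^2$. If $\lambda=0$, we may take $(x,y)\propto(\phi,a)$ and $\kappa=2\Lambda/(3m^2)$. Class I of \cite{SHK} is $\kappa=0$. Class II is the second choice with $\kappa>0$.

Let $\Sigma$ be the section $x=0$, $\dot x>0$, with coordinates $z=(y,\dot y)$. An \emph{excursion} is the part of a trajectory between consecutive zeros of $x$, and its \emph{amplitude} is $A=\max|x|$. For $x\propto a$ it is one cycle of the universe. Using the symmetry $x\to-x$, one excursion defines an area-preserving return map $P$ on $\Sigma$.

A trajectory exits when it first reaches the boundary of the square $|x|,|y|<L$. Let $\mathcal B_L$ consist of the points of $\Sigma$ whose every neighbourhood contains a nonempty open set exiting through $x=L$ and another exiting through $x=-L$. For $\kappa=0$ we require the same of $y=L$ and $y=-L$, so that all four basins meet on $\mathcal B_L$. For large $L$ this set lies in the boundaries studied in \cite{SHK} for both classes.

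\begin{theorem}\label{T1}
For every real $\kappa$, as $L\to\infty$,
\begin{equation}
\dim_H\mathcal B_L\ \ge\ 2-\frac{\gamma+o(1)}{2\ln L},\qquad
\gamma=\ln\agm(1,\sqrt2)=0.1807\ldots
\label{main}
\end{equation}
For all large $L$ the map $P$ also has a compact hyperbolic invariant set whose trajectories stay inside the square. Its topological entropy is at least $2\ln L-C$ and its Hausdorff dimension is at least $2-C/\ln L$, with $C$ independent of $L$.
\end{theorem}

The box-counting dimension is never smaller than the Hausdorff dimension, so it obeys (\ref{main}) as well. Put $\mu=3+2\sqrt2$, and let $A_1,A_2,\ldots$ be the successive amplitudes of a trajectory.

\begin{theorem}\label{T2}
Fix a real $\kappa$. As $z\to0$, all limit points of $A_2/A_1$ lie in $[\mu^{-1},\mu]$. Conversely, for each $\delta>0$ there is $A_*$ such that, whenever
\[
A_j^*\ge A_*,\qquad |\ln(A^*_{j+1}/A^*_j)|\le\ln\mu-\delta\qquad(j\ge1),
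\]
some trajectory satisfies $|\ln(A_j/A_j^*)|\le\delta$ for all $j$. If $j^{-1}\sum_{i\le j}\ln A_i^*\to\infty$, the initial points of such trajectories form a set of Hausdorff dimension two.
\end{theorem}

In particular, trajectories with $A_j\to\infty$ have full dimension. So do oscillatory trajectories, those with $\liminf A_j<\infty=\limsup A_j$.

\subsection{$m^2>0$}

For $\Lambda=\lambda=0$, which is class A of \cite{SHK}, a rescaling $(x,y)\propto(a,\phi)$ gives
\begin{equation}
\ddot x=xy^2,\qquad\ddot y=x^2y,\qquad \dot x^2+\dot y^2-x^2y^2=E .
\label{pos}
\end{equation}
The effective equation of state parameter is $w_{\rm eff}=\frac13-\frac23x^2y^2/\dot x^2$. The basin of a quadrant consists of the trajectories along which $|x|$ and $|y|$ both diverge in that quadrant.

\begin{theorem}\label{T3}
The four basins are open, and in them $|y/x|\to1$ and $w_{\rm eff}\to-1$. For $E<0$ they fill the energy level. For $E=0$ all remaining trajectories converge to rest points. For $E>0$ the remaining trajectories form a closed, smoothly embedded surface in the energy level. Thus for $E>0$ the basin boundary on any transversal section is a locally finite union of smooth curves.
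\end{theorem}

\section{The return map near the axis}

Linearizing (\ref{sys}) about $x=t$, $y=0$ gives $\ddot Y+t^2Y=0$, with solutions $\sqrt t\,J_{\mp1/4}(t^2/2)$. For initial data $z=(y,\dot y)$, the Bessel asymptotics \cite{WW} give
\[
\sqrt t\,Y=\alpha y\cos\Big(\frac{t^2}2-\frac\pi8\Big)+\beta\dot y\cos\Big(\frac{t^2}2-\frac{3\pi}8\Big)+o(1),
\]
and the corresponding formula for $\dot Y$. Here $\alpha=\sqrt{2/\pi}\,\Gamma(3/4)$ and $\beta=\sqrt{8/\pi}\,\Gamma(5/4)$, so $\alpha\beta=\sqrt2$. As $t\to\pm\infty$, the action $|t|Y^2+\dot Y^2/|t|$ therefore tends to
\begin{equation}
N_\pm(z)=\alpha^2y^2+\beta^2\dot y^2\pm2y\dot y .
\end{equation}
Both forms have determinant one, and $N_+/N_-$ ranges over $[\mu^{-1},\mu]$. We diagonalize them together, so that $N_-$ is the squared radius, and call the polar angle $\theta$. Set
\begin{equation}
s=-\ln N_-,\qquad S=-\ln N_+=s-G(\theta),\qquad G(\theta)=\ln(3+2\sqrt2\cos2\theta).
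\end{equation}
The area form on $\Sigma$ is $\pm\frac12e^{-s}ds\wedge d\theta$.

For the full equations, while $x>0$, put $p=\dot x$, $u=\sqrt x\,y$ and $d\tau=x\,dt$. Then exactly
\begin{equation}
\dot p=-u^2,\qquad u_{\tau\tau}+(1+q)u=0,\qquad
q=\frac{3p^2}{4x^4}+\Big(\kappa+\frac12\Big)\frac{u^2}{x^3}.
\label{liou}
\end{equation}
Let $x_n(z)$ and $p_n(z)$ be the values of $x$ and $p$ at the $n$th zero of $y$. Near any given initial point we number the zeros continuously.

\begin{lemma}\label{L1}
Let $\epsilon_n^4=4/(3\pi n)$. On the domain $0<N_+(\zeta)<\sqrt2$,
\begin{equation}
(\epsilon_n^2x_n,\,p_n)(\epsilon_n\zeta)\longrightarrow
\Big(\frac{1-\bar p^2}{N_+(\zeta)},\ \bar p\Big),\qquad
\bar p-\frac{\bar p^3}3=\frac23\big(1-N_+(\zeta)^2\big),\quad|\bar p|<1,
\label{half}
\end{equation}
locally uniformly together with first derivatives. Up to the $n$th zero, $x$ stays positive and $y=O(\epsilon_n)$. Moreover $u^2+u_\tau^2=O(\epsilon_n^2)$ where $x\ge1$.
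\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon_n$ and $(u,u_\tau)=\pm\epsilon\sqrt I(\sin\psi,\cos\psi)$, with $\psi=k\pi$ at the $k$th zero. Put $\sigma=\epsilon^4\psi$, $Q=\epsilon^4x^2/2$ and $D=1+q\sin^2\psi$. Then
\begin{equation}
\frac{dQ}{d\sigma}=\frac pD,\qquad
\frac{dp}{d\sigma}=-\frac{I\sin^2\psi}{D\sqrt{2Q}},\qquad
\frac{d\ln I}{d\psi}=-\frac{q\sin2\psi}D .
\label{slow}
\end{equation}
The $n$th zero is at $\sigma=4/3$.

Fix a real $\zeta_0$ in the domain and let $I_0=N_+(\zeta_0)$. The averaged equations $\bar Q_\sigma=\bar p$, $\bar p_\sigma=-I_0/(2\sqrt{2\bar Q})$ have the solution
\[
\sqrt{2\bar Q}=\frac{1-\bar p^2}{I_0},\qquad
\sigma=\frac2{I_0^2}\Big(\frac23-\bar p+\frac{\bar p^3}3\Big).
\]
On $(0,4/3]$ the ratio $\bar Q/\sigma$ lies between positive constants, and it tends to $1$ at $0$.

We start (\ref{slow}) at $\sigma_k=\epsilon^4k\pi$, with $k$ large and fixed. We allow complex initial values but keep $\sigma$ real. Let $\Delta(\sigma)$ be the running maximum, from $\sigma_k$ on, of
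\[
|Q-\bar Q|/\sigma+|p-\bar p|+|I-I_0| .
\]
While $\Delta$ is below a small constant, $|x|^2$ is comparable to $\psi$. Since $\epsilon^2=O(\psi^{-1/2})$, we then have $q=O(\psi^{-2})$. Integration by parts gives $\int_{\sigma_k}^\sigma\bar Q^{-1/2}\cos2\psi\,d\sigma=O(\epsilon^2)$. With $\Delta_k=\Delta(\sigma_k)$ it follows that
\begin{align*}
|I-I_0|&\le\Delta_k+C/k,\\
|p-\bar p|&\le\Delta_k+C/k+C\epsilon^2+C\int_{\sigma_k}^\sigma\Delta(\sigma')\,\sigma'^{-1/2}d\sigma',\\
|Q-\bar Q|/\sigma&\le\Delta_k+C/k+\sup_{[\sigma_k,\sigma]}|p-\bar p| .
\end{align*}
By Gronwall's inequality the solution exists up to $\sigma=4/3$ and
\begin{equation}
\Delta(4/3)\le C(\Delta_k+1/k+\epsilon^2),
\label{gron}
\end{equation}
provided the right side is small. The constant does not depend on $k$.

On bounded time intervals $(x,y/\epsilon)$ depends analytically on $(\epsilon,\zeta)$ and equals $(t,Y)$ at $\epsilon=0$. The $k$th zero $t_k$ of $Y$ is simple. Hence the values of $(Q/\sigma,p,I)$ at the $k$th zero are holomorphic near $(\epsilon,\zeta)=(0,\zeta_0)$. At that point they equal $(t_k^2/(2\pi k),\,1,\,\dot Y(t_k)^2/t_k)$, which tends to $(1,1,I_0)$ as $k\to\infty$.

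Fixing one large $k$ in (\ref{gron}) shows that the left sides of (\ref{half}) are holomorphic and uniformly bounded on a complex neighbourhood of $\zeta_0$ independent of $n$. It also gives the last two assertions. Taking $\zeta=\zeta_0$, and letting first $n$ and then $k$ tend to infinity, proves (\ref{half}) at every real point. Vitali's theorem gives convergence with derivatives.
\end{proof}

\begin{proposition}\label{P1}
The map $P:(s,\theta)\mapsto(s',\theta')$ is defined for all large $s$. As $s\to\infty$, uniformly in $\theta$, we have $y=o(1)$ during the excursion and
\begin{equation}
\ln A=S+o(1),\qquad s'=S+o(1).
\label{C0}
\end{equation}
On unit tangent vectors in the coordinates $(s,\theta)$,
\begin{equation}
d\theta'=\pm\tfrac{16}3A^2\,\big(dS+o(1)\big),\qquad ds'=o(A^2).
\label{C1}
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{L1} to all $n$ with $0.9\le N_+(z)/\epsilon_n^2\le1.1$. At the first of these zeros $p>0$. At the last one $p\le-c<0$, $x=O(|z|^{-2})$, and $\rho^2:=u^2+u_\tau^2=O(|z|^2)$. Afterwards $p\le-c$ as long as $x>0$.

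Until $\rho$ doubles, $p$ is bounded and $|q|\le Cx^{-4}$. Since $|d\ln\rho/d\tau|\le|q|$, the change of $\ln\rho$ down to $x=x_*$ is at most $C/(cx_*^2)$. For a large fixed $x_*$ the doubling therefore does not occur. The remaining time to $x=0$ is at most $x_*/c$. Thus $P(z)$ exists, $|P(z)|=O(|z|)$, and $y=O(|z|)$ throughout.

Consider the last zero of $y$ before $x$ turns. The limit $\bar p$ in (\ref{half}) is strictly decreasing in $N_+$ and vanishes at $N_+=1$. At this zero, therefore, $N_+(z)/\epsilon_n^2=1+o(1)$ and $p=o(1)$. This gives $A=(1+o(1))/N_+(z)$. The time-reversed trajectory starts from the small point $P(z)$ with $\dot y$ negated, and it reaches the same zero with $p=o(1)$. The same argument gives $A=(1+o(1))/N_-(P(z))$, which proves (\ref{C0}).

Transport a unit vector $X$ at $z$ forward, and a unit vector $X'$ at $P(z)$ backward, to the section $y=0$ at this zero. Differentiating (\ref{half}) at $N_+=1$ shows that their components $(\delta x/A,\delta p)$ are
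\[
(1,\tfrac43)\,dS(X)+o(1)\qquad\text{and}\qquad(1,-\tfrac43)\,ds(X')+o(1).
\]
Transport preserves the symplectic form, which is $dx\wedge dp$ on $y=0$. Hence
\[
\tfrac12e^{-s'}(ds\wedge d\theta)(DP\,X,X')=\pm\tfrac83A\,\big(dS(X)\,ds(X')+o(1)\big).
\]
Choosing $X'=\partial_s$ and $X'=\partial_\theta$ gives (\ref{C1}).
\end{proof}

\section{Analytical investigation of chaos for $m^2<0$}

\subsection{Cantor sets of initial conditions}

Let $\Theta$ be the circle with four short open arcs around the zeros of $G'$ removed. We work in $s\ge s_*$. In this subsection $o(1)$ refers to $s_*\to\infty$ with $\Theta$ fixed. Let $\varepsilon=o(1)$ bound the errors in (\ref{C0}) and, after division by $A^2$, those in (\ref{C1}).

A \emph{turn} is a graph $s(\theta)$, $0\le\theta\le2\pi$, with slope at most $\sqrt\varepsilon$ in absolute value. Its \emph{height} is $s(0)$. By (\ref{C1}), the part of a turn over $\Theta$ is mapped to curves of slope $O(\varepsilon)$, and on it
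\begin{equation}
|d\theta'/d\theta|=\tfrac{16}3e^{2S}|G'(\theta)|\,(1+o(1)).
\label{exp}
\end{equation}
Cut the four image curves into turns and discard the incomplete end pieces. We call the preimages of these turns \emph{cells}, and we measure lengths by $\theta$. Equations (\ref{C0}) and (\ref{exp}) give three facts.
\begin{enumerate}
\item[(i)] Cells have length comparable to $e^{-2s}$, and they fill $\Theta$ up to a length $o(1)$.
\item[(ii)] On a cell $\Delta$ we have $|d\theta'/d\theta|=(1+o(1))\,2\pi/|\Delta|$.
\item[(iii)] A cell at angle $\theta$ on a turn of height $s$ is mapped onto a turn of height $s-G(\theta)+o(1)$.
\end{enumerate}
The range of $G$ is $[-\ln\mu,\ln\mu]$, and $\ln\mu>1.7$. By choosing a cell we can therefore \emph{steer}: we can change the height by any amount in $[-3/2,3/2]$, up to $o(1)$.

\begin{lemma}\label{L2}
Let $f\ge0$ be continuous on $\mathbb R$ and positive exactly in the interior of a compact interval $J$. Suppose that $b,c>0$ and the sequence $(\ell_j)_{j\ge0}$ satisfy
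\begin{equation}
\frac1{2\pi}\int_0^{2\pi}f\big(\xi+\ell_j-\ell_{j+1}-G(\theta)\big)\,d\theta\ \ge\ e^{-b}f(\xi)+c
\qquad(\xi\in J,\ j\ge0).
\label{sub}
\end{equation}
Assume that $\inf\ell_j$ is large, depending on $f$ and $c$. Then each turn with height in the interior of $\ell_0+J$ contains a nonempty compact set $K$ with
\begin{equation}
\dim_HK\ge1-\limsup_{j\to\infty}\frac{bj}{\sum_{i=1}^j(2\ell_i-C)},
\label{dimK}
\end{equation}
where $C$ depends only on $f$ and $c$. The set $K$ is the intersection of nested families of shrinking arcs, and $P^j$ maps each arc of generation $j$ onto a turn with height in $\ell_j+J$.
\end{lemma}

\begin{proof}
Choose $\Theta$ so that the removed arcs contribute at most $c/4$ to the left side of (\ref{sub}). On a turn of height $\ell_j+\xi$, denote the height of the image of a cell $\Delta$ by $\ell_{j+1}+\xi_\Delta$. By (i) and (iii), for large $s_*$,
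\[
\sum_\Delta\frac{|\Delta|}{2\pi}f(\xi_\Delta)\ge e^{-b}f(\xi)+\frac c2\ge(1+c')e^{-b}f(\xi),
\qquad c'=\frac c{2\max f}.
\]
Keep the cells with $f(\xi_\Delta)>0$ and repeat the construction on their images. This defines the nested arcs. Define a probability measure $\nu$ on $K$ by dividing the mass of each arc in proportion to $|\Delta|f(\xi_\Delta)$.

Let $I_j$ be an arc whose successive images lie in the cells $\Delta_1,\dots,\Delta_j$. The values of $f$ telescope, and (ii) gives the length of the arc:
\[
\nu(I_j)\le C_0\frac{e^{bj}}{(1+c')^j}\prod_{i=1}^j\frac{|\Delta_i|}{2\pi},\qquad
|I_j|=2\pi(1+o(1))^j\prod_{i=1}^j\frac{|\Delta_i|}{2\pi}.
\]
For large $s_*$ we obtain $\nu(I_j)\le C_0e^{bj}|I_j|$ and $|I_j|\le2\pi\exp(-\sum_{i\le j}(2\ell_i-C))$.

Let $d$ exceed the upper limit in (\ref{dimK}), and let $B$ be a short interval. Cover $K\cap B$ by the maximal arcs of the construction that meet $B$ and have length at most $|B|$. Their total length is at most $3|B|$. Their parents are longer than $|B|$, so their generations satisfy $e^{bj}\le C_1|B|^{-d}$. Hence $\nu(B)\le C_2|B|^{1-d}$, and the mass distribution principle \cite{Falconer} gives (\ref{dimK}).
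\end{proof}

We shall also use Marstrand's slicing inequality \cite{Falconer}. If a plane set meets every line from an interval of parallel lines in a set of dimension at least $d$, then its dimension is at least $1+d$.

\subsection{Prescribed amplitudes and exits along the axis}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{C0}), $\ln(A_2/A_1)=-G(\theta')+o(1)$, which proves the first assertion.

For the converse take $\ell_j=\ln A_j^*$, $\ell_0=\ell_1$, $J=[-\delta/2,\delta/2]$, and any $f$ as in Lemma \ref{L2}. The number $\xi+\ell_j-\ell_{j+1}$ lies in the range of $G$. By compactness the integral in (\ref{sub}) has a positive lower bound, so (\ref{sub}) holds for some $b$ and $c$. Apply Lemma \ref{L2} to the circles $s={\rm const}$ in the interior of $\ell_0+J$. Equation (\ref{C0}) gives the required amplitudes, and slicing gives the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, except for the exits $y=\pm L$]
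By (iii) the height behaves like a random walk with steps $-G(\theta)$. We confine it by the usual exponential tilting of such a walk. Let
\[
\tilde f(\xi)=e^{\xi/2}\sin(\pi\xi/W),\qquad W>2,
\]
and let $f=\tilde f$ on $J=[0,W]$ and $f=0$ elsewhere. Then $f\ge\tilde f$ on $[-W,2W]$. Laplace's integral for the Legendre function \cite{WW} reads $\frac1{2\pi}\int_0^{2\pi}e^{\omega G}d\theta={\sf P}_\omega(3)$. Since ${\sf P}_\omega={\sf P}_{-1-\omega}$, this number is real when ${\rm Re}\,\omega=-1/2$. Therefore
\[
\frac1{2\pi}\int_0^{2\pi}f(\xi-G)\,d\theta\ \ge\ {\sf P}_{-1/2-i\pi/W}(3)\,f(\xi)\qquad(\xi\in J).
\]
By Gauss's formula, as $W\to\infty$ the factor tends to
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{(\sqrt2+1)^2\cos^2\theta+(\sqrt2-1)^2\sin^2\theta}}
=\frac1{\agm(\sqrt2,1)}=e^{-\gamma}.
\]
Fix $b>\gamma$ and take $W$ large. The average of $f(\xi-G)$ then strictly exceeds $e^{-b}f(\xi)$ on all of $J$, because at the endpoints it is positive. By compactness (\ref{sub}) holds, with some $c>0$, for every constant sequence $\ell_j$. We now fix $\Theta$ and $s_*$ independently of $L$, so that Lemma \ref{L2} applies and all errors in height are below $1/20$. We put $\ell_j=\ln L-\frac12-W$.

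Take any circle $s=s_0$ with $\frac14\le s_0-\ln L\le\frac12$. By time reversal and (\ref{C0}), the excursion \emph{preceding} any point of this circle has amplitude greater than $L$. Steer in one step to a height close to $\ln L-1$, apply Lemma \ref{L2}, and pull $K$ back to the circle. By slicing, the union of these sets over $s_0$ has dimension at least $2-b/(2\ln L-C')$, with $C'$ independent of $L$.

Every arc of the construction is carried onto a turn without leaving the square. From there steer to the height $\ln L-\frac12$, and then raise the height by one. That excursion exits through one of the sides $|x|=L$. Spending one more excursion at the height $\ln L-\frac12$ selects the opposite side. The earlier amplitudes are strictly below $L$, the last is strictly above it, and $y$ is small, so both outcomes persist under perturbation. Section \ref{switch} supplies the exits $y=\pm L$ for $\kappa=0$. Since the arcs shrink, the constructed set lies in $\mathcal B_L$. As $b>\gamma$ was arbitrary, (\ref{main}) follows.

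Let $\Omega$ be the set of points whose whole orbit stays in $\{\theta\in\Theta,\ |s-\ln L+1|\le\frac12\}$. By (\ref{C1}), the cone $|ds|\le\sqrt\varepsilon\,|d\theta|$ is mapped strictly into itself and expanded by a factor comparable to $L^2$. Since $P$ preserves area, $\Omega$ is hyperbolic.

A turn with height within $1/10$ of $\ln L-1$ has at least $c_1L^2$ pairwise non-adjacent cells whose images are again such turns. These cells are at least $c_2L^{-2}$ apart. We obtain $(c_1L^2)^j$ forward orbits that remain in the region and separate within $j$ steps. Thus the entropy of $\Omega$ is at least $2\ln L-C$.

By the variational principle $\Omega$ carries an ergodic measure of entropy $h\ge2\ln L-C-1$. Its exponents $\pm\chi$ satisfy $\chi\le2\ln L+C$ by (\ref{C1}). Young's formula \cite{Young} states that such a measure has dimension $2h/\chi$, which gives the last assertion.
\end{proof}

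\subsection{Passage to the other axis}\label{switch}

Now let $\kappa=0$. The local analysis leaves open the possibility that an invariant torus separates the two axes. We exclude it by inequalities valid at every amplitude. It is convenient to allow any energy $v^2=\dot x^2+\dot y^2+x^2y^2$. Since $q\ge0$, Sturm's theorem applied to (\ref{liou}) shows that
\begin{equation}
\int|x|\,dt\le\pi\quad\text{over any part of an excursion on which }y\ne0 .
\label{sturm}
\end{equation}

\begin{lemma}\label{L3}
If $y\not\equiv0$, every excursion ends in finite time. Let an excursion with $x>0$ have amplitude $A$ and contain $n$ interior zeros of $y$. Then:
\begin{enumerate}
\item[(a)] $xy^2\le v^2/A$ throughout, and $\dot y^2/x\ge v^2/A$ at every interior zero of $y$;
\item[(b)] $\int x\,dt\ge\frac{4\sqrt2}3A^2/v$;
\item[(c)] $n\le\frac12+6A^2/(\pi v)$, provided $y\dot y\ge0$ at the start.
\end{enumerate}
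\end{lemma}

\begin{proof}
Put
\[
V(u)=\Big(1+\frac{3p^2}{4x^4}\Big)u^2+\frac{u^4}{4x^3},\qquad F=u_\tau^2+V(u).
\]
By (\ref{liou}), $F$ changes only through the two coefficients of $V$. Both decrease while $p>0$. During that phase $F$ is nonincreasing, while $F-V(u_0)$ is nondecreasing for any constant $u_0$ as long as $|u|\le u_0$. In particular, successive maxima of $|u|$ do not decrease.

Suppose the excursion never ends. Then $p>0$ forever by concavity, $q$ is bounded for large $t$, and $x^2\le2v\tau$. Each half-oscillation of $u$ has $\tau$-length at most $\pi$ and contributes at least a fixed amount to $\int u^2d\tau$. This gives $p(0)\ge\int u^2x^{-1}d\tau=\infty$, a contradiction.

At the turning point $F=v^2/A+u^4/(4A^3)$, and at a zero of $y$ we have $F=\dot y^2/x$. This proves the second part of (a) on the rising phase. Let $u_0$ be the maximum of $|u|$ on that phase. Then $F\ge V(u_0)$ where the maximum is attained, and hence also at the turning point. This gives $u_0^2\le v^2/A$. Time reversal treats the falling phase.

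By (a), $\ddot x\ge-v^2/A$. So $x\ge A-v^2(t-t_*)^2/(2A)$ around the turning time $t_*$, and integration gives (b).

Over the whole excursion, integration by parts gives $\int x^2y^2dt=\int\dot x^2dt\le2Av$. Up to the $n$th zero $t_n$ it gives $\int\dot y^2dt=\int x^2y^2dt-y(0)\dot y(0)\le2Av$. Adding the three terms of the energy yields $v^2t_n\le6Av$. Comparison with the frequency $A$ gives $t_n\ge(n-\frac12)\pi/A$, and (c) follows.
\end{proof}

\begin{lemma}\label{L4}
Suppose a trajectory crosses $x=0$ with $y\dot y>0$ and $|\dot y|=\frac34|y|\,|\dot x|^{1/2}$. Let $n_-$ and $n_+$ count the interior zeros of $y$ in the excursions before and after the crossing. Then $n_+=0$ or $n_+\le n_--2$.
\end{lemma}

\begin{proof}
We use scaling and reflections, and reverse time in the earlier excursion. The two excursions then start from
\[
(x,\dot x,y,\dot y)=(0,\,1,\,r,\,\pm\tfrac34r),\qquad r>0,\qquad v^2=1+\tfrac9{16}r^2 .
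\]

Suppose first that $r\ge5/6$, and take the upper sign. The quantity $\dot y-\frac58\dot x$ is initially nonnegative, and its derivative is $xy(\frac58y-x)$. While it is nonnegative, $y\ge\frac56+\frac58x$, which makes $\frac58y>x$ for $x\le0.85$. It therefore stays nonnegative while $0\le x\le0.85$. But $\dot x^2=1-\int y^2d(x^2)$, and
\[
\int_0^{0.85}2x\big(\tfrac56+\tfrac58x\big)^2dx>1.03 .
\]
So $x$ turns before reaching $0.85$, at a moment when $y>x$ and $\dot y\ge\dot x=0$. Since
\begin{equation}
\frac{d^2}{dt^2}(y\mp x)=\pm xy\,(y\mp x),
\label{diag}
\end{equation}
$y-x$ stays positive until $x$ vanishes. Thus $n_+=0$.

Now let $r\le5/6$. While $x,y\ge0$, concavity gives $x\le t$ and $y\le r(1\pm\frac34t)$. Inserting these bounds in the equations of motion gives
\[
x\ge t-r^2\Big(\frac{t^3}6\pm\frac{t^4}8+\frac{9t^5}{320}\Big),\qquad
y\ge r\Big(1\pm\frac{3t}4-\frac{t^4}{12}\mp\frac{3t^5}{80}\Big).
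\]
The right sides are concave on $[0,6/5]$ and positive at $t=6/5$, so the bounds hold up to that time.

With the upper sign, $x\ge0.77$ and $y\ge1.63r$ at $t=6/5$. Lemma \ref{L3}(a) gives $A_+\le v^2/(2r^2)$.

With the lower sign, $x\ge1.13$ at $t=6/5$. Also $\dot x\ge1-\frac4{27}r^2>0$ until $y$ vanishes, which happens at a time $t_0\in[6/5,4/3]$. Using $y\le r(1-\frac34x)$ we find
\[
\dot y(t_0)^2=\tfrac9{16}r^2+\int y^2d(x^2)\le\big(\tfrac9{16}+\tfrac8{27}\big)r^2<0.86\,r^2 .
\]
Lemma \ref{L3}(a) gives $A_-\ge1.31\,v^2/r^2$.

The number $M=v^3/r^4$ decreases with $r$, so $M\ge3.4$. We have $\int_0^{t_0}x\,dt\le8/9$. Hence (\ref{sturm}) and Lemma \ref{L3}(b,c) give
\[
n_-\ge\frac1\pi\Big(\frac{4\sqrt2}3\,1.31^2M-\frac89\Big)\ge1.03M-0.29,\qquad n_+\le0.48M+0.5 .
\]
The integer $n_--n_+$ is at least $0.55M-0.79>1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
We return to $v=1$. The angle $\vartheta$ defined by $\tan\vartheta=y/\dot y$ satisfies $\dot\vartheta=\cos^2\vartheta+x^2\sin^2\vartheta$, so it increases during an excursion. For $z$ in $\mathcal Q=\{y\dot y\ge0,\ z\ne0\}$, start with $\vartheta\in[0,\pi/2]$ and let $\Phi(z)$ be the final value. The function $\Phi$ is continuous. An \emph{$n$-path} is a path in $\mathcal Q$ along which $\Phi$ runs from $n\pi$ to $(n+\frac12)\pi$, staying strictly between these values in the interior.

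For $n\ge2$, the image of an $n$-path lies in $\mathcal Q$ and joins $y=0$ to $\dot y=0$. It therefore contains a point to which Lemma \ref{L4} applies with $n_-=n$. At that point $\Phi\le(n-1)\pi$. At the end $\dot y=0$, the next excursion is the previous one reversed, so $\Phi\ge(n+\frac12)\pi$. Thus $\Phi$ covers $[(n-1)\pi,(n+\frac12)\pi]$ on the image. In particular the image contains both an $(n-1)$-path and an $n$-path.

Take any arc of the Cantor construction, and steer its turn down to a height close to $s_*+2$. A component of the part of this turn in $\mathcal Q$ contains many consecutive cells, so $\Phi$ varies there by more than $4\pi$. It contains an $n$-path with $2\le n\le n_0$, where $n_0$ is independent of $L$ by Lemma \ref{L3}(c). Lowering $n$ one step at a time, we arrive at a path along which $\Phi$ runs from $\pi$ to $2\pi$ without leaving this interval.

On this last path choose signs so that $x$ and $y$ are positive just after the start. Let $t_1$ be the time at which $\vartheta=\pi$, and let $T$ be the end of the excursion. On $[t_1,T]$ we have $xy\le0$, and $x+y$ passes from a nonnegative to a nonpositive value. By (\ref{diag}) it has exactly one zero $t_d$ there, which depends continuously on the initial point.

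At both ends of the path $t_d=T$ and the trajectory is at the origin. At the end $\Phi=2\pi$ we have $\dot x<0<\dot y$. At the end $\Phi=\pi$, the function $y-x$ is nonnegative at time $0$ and vanishes at $T$, with $xy\ge0$ in between. Equation (\ref{diag}) then forces $\dot x\ge\dot y$ at $T$. Hence some trajectory has $x=-y$ and $\dot x=\dot y$ at $t_d$. By uniqueness, after restoring the original signs,
\begin{equation}
(x,y)(t_d+t)=\pm(y,x)(t_d-t).
\label{mirror}
\end{equation}
Both signs occur, because one extra step through a $2$-path reverses the sign of $x$ and keeps that of $y$.

During the descent in $n$ the amplitudes are bounded independently of $L$, by (\ref{sturm}) and Lemma \ref{L3}(b). Also $|y|<6$ up to $t_d$. Otherwise $|y|\ge3$ during the preceding three units of time, and $x$ would vanish twice in that interval. This is impossible, since every completed excursion contains a zero of $y$.

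Followed backward from $t_d$, the trajectory therefore stays in the square until the excursion preceding its initial point. There it passes beyond $x=-L$ with $y$ small. By (\ref{mirror}), followed forward it first leaves the square through $y=\mp L$, passing beyond that side with $x$ small. Nearby trajectories do the same. Every arc of the construction thus meets the interiors of all four basins.
\end{proof}

\section{Regular scattering and acceleration for $m^2>0$}

\begin{proof}[Proof of Theorem \ref{T3}]
By (\ref{pos}), $x\dot x$ and $y\dot y$ are nondecreasing, with derivatives $\dot x^2+x^2y^2$ and $\dot y^2+x^2y^2$.

Suppose both become positive. This is an open condition, and it fixes the final quadrant, say $x,y>0$. Then $xy$ increases and $d^2(xy)/dt^2\ge2(xy)^2$, so the solution blows up in finite conformal time. Use polar coordinates $(R,\chi)$ and put $d\tau=R\,dt$, $\nu=\dot R/R^2>0$ and $U=\cos^2\chi\sin^2\chi$. Then
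\[
\chi_{\tau\tau}=\tfrac12U'(\chi)-3\nu\chi_\tau,\qquad
U-\chi_\tau^2=\nu^2-\frac E{R^4},\qquad
(U-\chi_\tau^2)_\tau=6\nu\chi_\tau^2 .
\]
Since $\dot R$ is unbounded, $U-\chi_\tau^2$ becomes positive, and it increases to a limit in $(0,1/4]$. Hence $U$ stays away from zero, $\nu$ has a positive limit, $\tau\to\infty$, and $\int\chi_\tau^2d\tau<\infty$. Both $\chi_\tau$ and $\chi_{\tau\tau}$ are uniformly continuous, so they tend to zero. Thus $\chi\to\pi/4$ and $\nu\to1/2$. This gives $y/x\to1$ and $\dot x/x^2\to1/\sqrt2$, and therefore $w_{\rm eff}\to-1$.

The remaining trajectories form the closed invariant set $\mathcal S_y$, on which $y\dot y\le0$ forever, and its analogue $\mathcal S_x$. On $\mathcal S_y$ both $|y|$ and $|\dot y|$ are nonincreasing, the solution is global, and $\int(\dot y^2+x^2y^2)\,dt<\infty$. So $\dot x^2-E$ is integrable, which excludes $E<0$. For $E=0$ it forces $x\dot x\le0$ as well, and the trajectory converges to a rest point. For $E>0$ it gives $|x|\to\infty$, $|\dot x|\to\sqrt E$ and $y\to0$. In particular $\mathcal S_x$ and $\mathcal S_y$ are disjoint for $E>0$.

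Let $E>0$ and, say, $x\to+\infty$. With $Z=\dot y/x$, $p=\dot x$, $\xi=1/x$ and now $d\tau=x\,dt$, the equations become
\[
y_\tau=Z,\qquad Z_\tau=y-p\xi^2Z,\qquad p_\tau=y^2,\qquad \xi_\tau=-p\xi^3 .
\]
Our trajectory tends to the equilibrium $(0,0,\sqrt E,0)$, whose eigenvalues are $1,-1,0,0$. For each $k$ this point has a locally invariant $C^k$ centre-stable hypersurface, tangent to $Z=-y$, which contains all forward orbits that stay nearby \cite{Shub}.

The hypersurface contains the nearby part of the plane $y=Z=0$, so on it $Z=-(1+o(1))y$. Its orbits have exponentially decaying $y$ and stay nearby, so for $\xi>0$ they belong to $\mathcal S_y$. Conversely, points of $\mathcal S_y$ close to the equilibrium stay close. Indeed $|y|$, $|Z|$ and $\xi$ do not increase, and $(yZ)_\tau\ge y^2=p_\tau$ bounds the change of $p$ by the initial value of $|yZ|$.

Thus $\mathcal S_y$ locally coincides with the hypersurface. Flowing back shows that it is smooth wherever $E>0$. It is invariant under the scaling symmetry of (\ref{pos}), so it is transversal to the energy levels. It is also invariant under the flow, so it cuts transversal sections in smooth curves. The same holds for $\mathcal S_x$.
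\end{proof}

\section{Conclusions}

We have proved that the two kinds of scattering reported in \cite{SHK} do occur. For $m^2>0$ and $\Lambda=\lambda=0$ the boundary between the basins has dimension one. For $m^2<0$ and $\Lambda\lambda=0$ its dimension tends to two, at least at the rate (\ref{main}). In Yang-Mills mechanics this holds for the set on which all four outcomes meet.

The chaos comes from long excursions along an axis. Each passage through $x=0$ multiplies the transverse action by a phase-dependent factor between $3-2\sqrt2$ and $3+2\sqrt2$. The next excursion magnifies a relative change of the action into a change of phase about $16A^2/3$ times as large. The resulting hyperbolic sets are compact, so each survives small changes of the couplings.

The sign of $m^2$ no longer decides the outcome when both quartic terms are present. For $m^2>0$, $\lambda=-m^2$ and $\Lambda=-\frac32m^2$, the potential is $\frac14m^2(a^2-\phi^2)^2$. This is the $x^2y^2$ model rotated by $\pi/4$, and Theorems \ref{T1} and \ref{T2} apply in the rotated coordinates.

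The estimate (\ref{main}) is an asymptotic lower bound. It does not determine the dimension for the small boxes used in \cite{SHK}, and we have not decided whether the dimension equals two for some finite $L$. We also make no claim that the chaotic set has positive area. As in \cite{SHK}, the cosmological meaning of the chaos depends on continuing the solutions through $a=0$.

\begin{thebibliography}{99}
\bibitem{SN} A. G. Riess et al., Astron. J. {\bf116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf517}, 565 (1999).
\bibitem{Caldwell} R. R. Caldwell, Phys. Lett. B {\bf545}, 23 (2002).
\bibitem{SHK} M. Szyd{\l}owski, O. Hrycyna and A. Krawiec, \emph{Phantom cosmology as a scattering process}, arXiv:hep-th/0608219.
\bibitem{HS} O. Hrycyna and M. Szyd{\l}owski, Phys. Lett. B {\bf651}, 8 (2007), arXiv:0704.1651.
\bibitem{MPSS} A. J. Maciejewski, M. Przybylska, T. Stachowiak and M. Szyd{\l}owski, J. Phys. A {\bf41}, 465101 (2008).
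\bibitem{CSS} L. A. A. Coelho, J. E. F. Skea and T. J. Stuchi, arXiv:gr-qc/0611121.
\bibitem{MST} S. G. Matinyan, G. K. Savvidy and N. G. Ter-Arutyunyan-Savvidy, Sov. Phys. JETP {\bf53}, 421 (1981).
\bibitem{CS} B. V. Chirikov and D. L. Shepelyansky, JETP Lett. {\bf34}, 163 (1981).
\bibitem{NS} E. S. Nikolaevskii and L. N. Shchur, JETP Lett. {\bf36}, 218 (1982).
\bibitem{Medvedev} B. V. Medvedev, Theor. Math. Phys. {\bf60}, 782 (1984).
\bibitem{Ziglin} S. L. Ziglin, Funct. Anal. Appl. {\bf17}, 6 (1983).
\bibitem{DR} P. Dahlqvist and G. Russberg, Phys. Rev. Lett. {\bf65}, 2837 (1990).
\bibitem{AS} J. Aguirre and M. A. F. Sanju\'an, Phys. Rev. E {\bf67}, 056201 (2003).
\bibitem{KLS} L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D {\bf56}, 3258 (1997); L. Kofman et al., JHEP {\bf05}, 030 (2004).
\bibitem{Moser} J. Moser, \emph{Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973).
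\bibitem{saddle} L. M. Lerman, Selecta Math. Soviet. {\bf10}, 297 (1991); A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Differ. Equ. {\bf4}, 95 (1992).
\bibitem{Duarte} P. Duarte, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf11}, 359 (1994).
\bibitem{GK} A. Gorodetski and V. Kaloshin, \emph{On the Hausdorff dimension of oscillatory motions in three-body problems}, arXiv:2610.25750.
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chaps. XV and XVII.
\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry}, 2nd ed. (Wiley, 2003), Chaps. 4 and 7.
\bibitem{Young} L.-S. Young, Ergodic Theory Dynam. Systems {\bf2}, 109 (1982).
\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987).
\end{thebibliography}

\end{document}
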